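\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{te}{Theorem}[section]
\newtheorem{Pro}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lem}[te]{Lemma}
\newtheorem{q}[te]{Question}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QH}{\mathbb{Q}H\text{-}S^1\times D^3}
\DeclareMathOperator{\sign}{sign}

\title{\textbf{Semidefinite plumbed 3-manifolds\\ and rational homology $S^1\times D^3$'s}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all negative semidefinite plumbing trees whose plumbed 3-manifold bounds a smooth
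rational homology $S^1\times D^3$. They are the trees obtained by joining semidefinite linear
graphs, and they can be recognized one vertex at a time from the kernel of the intersection form.
Aceto proved this for trees that become linear when one vertex is deleted and whose weights satisfy
certain inequalities. We remove these restrictions. The proof combines Donaldson's theorem with
Casson--Gordon signatures at a vertex of maximal multiplicity. We also settle all graphs in normal
form with two branch vertices, semidefinite or not, and give an application to slice arborescent links.
\end{abstract}

\tableofcontents

\section{Introduction}

A link in $S^3$ is \emph{slice} if its components bound disjoint smooth discs in $D^4$, and
\emph{ribbon} if the discs can be chosen without local maxima. Much of what is known about the
relation between these notions comes from branched double covers. Lisca \cite{L1,L2} used
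Donaldson's theorem to list the lens spaces, and their connected sums, that bound rational homology
balls, and deduced that slice 2-bridge knots are ribbon. The cover of a slice link with two
components bounds instead a smooth oriented 4-manifold with the rational homology of
$S^1\times D^3$, which we call a $\QH$. This led Aceto \cite{A} to study the following problem.

\begin{q}\label{question}
Which plumbed 3-manifolds bound a $\QH$?
\end{q}

The main theorem of that paper, \cite[Theorem 5.1]{A}, gives the answer for plumbing trees in normal
form subject to three conditions. Deleting a suitable vertex must leave a union of linear graphs, the
weights on these graphs must be at most $-2$, and the weights must satisfy a further inequality which
makes Lisca's analysis available. Such a tree gives a bounding manifold exactly when it is assembled
from \emph{building blocks} of four types. The theorem covers Seifert fibered spaces over $S^2$,
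for which see also Donald \cite{Do}. Issa and McCoy \cite{IM} found a short proof in the Seifert
case and added a characterization in terms of definite fillings. Simone \cite{S} solved the problem
for torus bundles.

Call a plumbing tree $\Gamma$ \emph{semidefinite} if its intersection form is negative semidefinite
and degenerate. Every tree with $b_1=1$ in Aceto's family is of this kind. The kernel of the form is
then spanned by a vector $(m_v)$ of positive integers. We say that a vertex $v$ is \emph{paired} if
\begin{quote}
the neighbours $u$ of $v$ with $m_v\nmid m_u$ can be divided into pairs $\{u,u'\}$ such that
$m_v\mid m_u+m_{u'}$.
\end{quote}
A \emph{null chain} is a semidefinite linear graph with at least one edge. To \emph{join} two graphs
is to identify a vertex of one with a vertex of the other and add the two weights. Our main result
answers Question \ref{question} for all semidefinite trees.

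\begin{te}\label{intromain}
Let $\Gamma$ be a semidefinite plumbing tree. The plumbed 3-manifold $\partial P\Gamma$ bounds a $\QH$
if and only if every vertex of $\Gamma$ is paired. This happens if and only if $\Gamma$ is obtained
from a vertex of weight $0$ by successively joining null chains.
\end{te}

There is no assumption on the shape of the tree and no further assumption on its weights.
In particular Aceto's classification holds without his inequality (Corollary \ref{lcone}).
The full statement, Theorem \ref{main}, also extends the characterization of Issa and McCoy from
star-shaped graphs to all semidefinite trees. Reversing orientations, we settle all graphs in normal
form with two vertices of valency at least three (Corollary \ref{twonodes}).
For links we obtain the following extension of a result announced in \cite[Theorem 1.3]{A}.

\begin{te}\label{links}
Let $\Gamma$ be a semidefinite plumbing tree. If some two-component arborescent link associated with
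$\Gamma$ is slice, then some arborescent link associated with $\Gamma$ is ribbon.
\end{te}

That joins of null chains give bounding manifolds follows from Aceto's construction. The new part is
the converse, and its proof does not use Lisca's analysis. Donaldson's theorem maps the intersection
lattice of $\Gamma$ to a diagonal lattice. We show that each coordinate which meets a vertex $v$ with
$m_v$ maximal is supported on $v$ and on a set $C$ of its neighbours. If $|C|\le2$ the coordinate can
be removed, and the graph gets simpler. If this is never possible, the signature function of the
3-manifold is nonzero just after its first possible jump, which is a contradiction.

The description of the coordinates (Lemma \ref{key}) is modelled on the embedding inequality of Issa
and McCoy \cite{IM}, which treats the centre of a star-shaped graph. A recent result in the same
spirit, not used here, is the theorem of Greene, Issa and McCoy \cite{GIM} that every definite tree
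lattice has an irreducible vertex. The use of jumps of signature functions goes back to
Litherland \cite{Li}.

We do not answer Question \ref{question} for indefinite trees in general, not even for all those that
become linear when one vertex is deleted. In Section \ref{indefinite} we show that our criterion fails
for indefinite trees, by an example which also answers \cite[Question 5.3]{A} in the negative.

Section \ref{plumbed} fixes the notation. Section \ref{obstructions} contains the two obstructions
and Section \ref{constructing} the constructions. In Section \ref{results} we deduce all our results
from a combinatorial statement, Theorem \ref{technical}, which is proved in Sections \ref{maximal}
and \ref{conclusion}.

\section{Plumbed manifolds}\label{plumbed}

A \emph{plumbing forest} $\Gamma$ is a finite forest with vertex set $V$ and weights $w(v)\in\Z$.
We write $u\sim v$ for adjacent vertices. The plumbing $P\Gamma$ of disc bundles over spheres has
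intersection matrix $Q_\Gamma$, with $w(v)$ on the diagonal, $1$ in position $(u,v)$ if $u\sim v$, and
$0$ elsewhere. This matrix presents $H_1(\partial P\Gamma;\Z)$, with the meridians $\mu_v$ of the
usual surgery link as generators. We put $A_\Gamma=-Q_\Gamma$. The standard basis of $\Z^V$ is
$(\delta_v)$, the dot is the Euclidean product, and $\one=\sum_v\delta_v$.

\subsection{Multiplicities}

\begin{de}
A \emph{system of multiplicities} on $\Gamma$ is a vector $m\in\Z^V$ with positive entries such that
$A_\Gamma m=0$. Equivalently, $-w(v)\,m_v=\sum_{u\sim v}m_u$ for every $v$.
\end{de}

Given such a vector, expanding the squares shows that
\begin{equation}\label{squares}
x^TA_\Gamma x=\sum_{\text{edges }uv}m_um_v\Big(\frac{x_u}{m_u}-\frac{x_v}{m_v}\Big)^2
\qquad\text{for all }x\in\R^V.
\end{equation}
The following fact is standard.

\begin{lem}\label{zariski}
A plumbing tree is semidefinite if and only if it has a system of multiplicities $m$. In this case
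$m$ spans the kernel of $A_\Gamma$, so $b_1(\partial P\Gamma)=1$, and every subgraph obtained by
deleting a vertex is negative definite.
\end{lem}

\begin{proof}
If $m$ exists, all the claims follow from \eqref{squares}. Conversely, let $\Gamma$ be semidefinite,
let $x\neq0$ be an integral vector in the kernel, and put $m_v=|x_v|$. The off-diagonal entries of
$A_\Gamma$ are nonpositive, so $m^TA_\Gamma m\le x^TA_\Gamma x=0$ and hence $A_\Gamma m=0$.
If $m$ vanished at a vertex it would vanish at its neighbours, and so everywhere.
\end{proof}

We define paired vertices in any forest with multiplicities as in the introduction. Since $m_v$
divides $\sum_{u\sim v}m_u$, a vertex of valency at most two is always paired. The other vertices are
called \emph{branch vertices}. A \emph{join of null chains} is a tree obtained from a vertex of
weight $0$ by successively joining null chains, at arbitrary vertices of both graphs.

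\begin{lem}\label{paths}
A semidefinite tree all of whose vertices are paired is a join of null chains.
\end{lem}

\begin{proof}
Choose a pairing at each vertex. Consider the equivalence relation on edges generated by
$vu\approx vu'$ whenever $\{u,u'\}$ is a pair at $v$. An edge is related to at most one other edge at
each of its ends, so the classes are paths $P_1,\dots,P_k$. Give a vertex $v$ of $P_i$ the weight
$w_i(v)=-\sum m_u/m_v$, where $u$ runs over the neighbours of $v$ in $P_i$. These neighbours are either
a pair at $v$ or a single vertex with $m_v\mid m_u$, so $w_i(v)$ is an integer. Now $m$ restricts to a
system of multiplicities on $P_i$, which is therefore a null chain, and $w(v)=\sum_iw_i(v)$.
As $\Gamma$ is a tree, the paths can be ordered so that each one after the first meets the union of
the earlier ones in exactly one vertex.
\end{proof}

\subsection{Legs and orientation reversal}\label{legs}

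The \emph{fraction} of a string $(-a_1,\dots,-a_n)$ with all $a_i\geq2$ is
\[
\rho=\frac{1}{[a_1,\dots,a_n]^-}\in(0,1),\qquad\text{where }
[a_1,\dots,a_n]^-=a_1-\frac1{[a_2,\dots,a_n]^-}.
\]
Each rational number in $(0,1)$ is the fraction of exactly one string. Two strings are
\emph{complementary} if their fractions add up to $1$. A \emph{leg} at a vertex $v$ is a linear
component of $\Gamma\setminus\{v\}$ with weights at most $-2$, attached to $v$ at one of its ends $u$
and read starting from $u$. Solving $A_\Gamma m=0$ from the far end of the leg gives
\begin{equation}\label{legratio}
m_u/m_v=\rho .
\end{equation}
So the first vertex of a leg is never divisible by $m_v$ in multiplicity, and the first vertices of
two legs at $v$ can form a pair exactly when the legs are complementary.

A tree with a branch vertex is in \emph{normal form} if all its other vertices have weight at most
$-2$. We use three facts from Neumann's calculus \cite{N}; see also \cite[Section 2]{A}.
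The normal form is determined by the oriented 3-manifold. Deleting a bivalent vertex of weight $0$ and
merging its neighbours, with their weights added, does not change the 3-manifold. Finally, if $\Gamma$
is in normal form then $-\partial P\Gamma=\partial P\Gamma^*$, where the \emph{dual graph} $\Gamma^*$
is obtained as follows. Each maximal chain of non-branch vertices is replaced by the complementary
string, and the weight of each branch vertex $v$ is replaced by $-w(v)-c(v)$, where $c(v)$ is the
number of such chains adjacent to $v$.

\section{Obstructions}\label{obstructions}

In this section $\Gamma$ is a semidefinite tree with multiplicities $m$, and $Y=\partial P\Gamma$.

\begin{de}
A \emph{positive} (respectively \emph{negative}) \emph{filling} of $Y$ is a smooth compact connected
oriented 4-manifold $W$ with $\partial W=Y$ such that $H_1(Y;\Q)\to H_1(W;\Q)$ is injective and
$\sign W=b_2(W)$ (respectively $\sign W=-b_2(W)$).
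\end{de}

If $W$ is a $\QH$, then $H_i(W,\partial W;\Q)=0$ for $i=1,2$ by duality. Hence
$H_1(\partial W;\Q)\to H_1(W;\Q)$ is an isomorphism, and $W$ is both a positive and a negative filling.

The first obstruction is the one used in \cite{A,IM}.

\begin{Pro}\label{donaldson}
If $Y$ has a positive filling, then $A_\Gamma=\sum_{k=1}^nf_kf_k^T$ for some $f_1,\dots,f_n\in\Z^V$.
\end{Pro}

\begin{proof}
Let $W$ be the filling and $Z=P\Gamma\cup_Y-W$. By the Mayer--Vietoris sequence and the injectivity
assumption, $H_2(Z;\Q)$ is spanned by the images of $H_2(P\Gamma;\Q)$ and $H_2(-W;\Q)$. These are
orthogonal, and the intersection form is negative semidefinite on each. So the closed manifold $Z$ is
negative definite. By Donaldson's theorem \cite{D}, $H_2(Z;\Z)$ modulo torsion has a basis
$e_1,\dots,e_n$ in which the intersection form is $-\mathrm{Id}$. Write the class of the sphere
corresponding to $v$ as $\sum_kf_k(v)e_k$.
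\end{proof}

For the second obstruction, let $\{x\}=x-\lfloor x\rfloor$. For any plumbing forest with
multiplicities $m$ and any $t\in\R$ we set
\begin{equation}\label{defS}
a(t)=\big(\{m_vt\}\big)_{v\in V},\qquad S_\Gamma(t)=a(t)^TA_\Gamma\big(\one-a(t)\big).
\end{equation}

Let $\chi$ be a character of $H_1(Y;\Z)$ with values in the $q$-th roots of unity. If it extends to
such a character $\tilde\chi$ on a compact oriented 4-manifold $W$ with boundary $Y$, then its
Casson--Gordon invariant \cite{CG} is
\[
\sigma(Y,\chi)=\sign^{\tilde\chi}W-\sign W,
\]
where the first term is the signature of the Hermitian intersection form on $H_2(W;\C_{\tilde\chi})$.
It does not depend on the choice of $(W,\tilde\chi)$. We use the following formula.

\begin{te}[Cimasoni--Florens {\cite[Theorem 6.7]{CF}}]\label{CF}
Let $Y$ be obtained by surgery on a framed link $L$ with linking matrix $\Lambda$. Suppose that $\chi$
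sends the $i$-th meridian to $\omega_i=e^{2\pi\sqrt{-1}\,n_i/q}$, where $0<n_i<q$ and $n_i$ is prime
to $q$. Then
\[
\sigma(Y,\chi)=\sigma_L(\omega)-\sum_{i<j}\Lambda_{ij}-\sign\Lambda
+\frac2{q^2}\sum_{i,j}(q-n_i)n_j\Lambda_{ij},
\]
where $\sigma_L$ is the multivariable signature of $L$, with one colour for each component.
\end{te}

The number $\sigma_L(\omega)$ is the signature of a Hermitian form on the first homology of any
connected C-complex for $L$, that is, a union of Seifert surfaces for the components which meet only
in clasps. The next argument is a version of the known sign constraint on the signatures of knots that
are slice in a definite manifold; compare \cite{CHH}.

\begin{Pro}\label{signature}
If $Y$ has both a positive and a negative filling, then $S_\Gamma(j/q)=0$ for all sufficiently large
primes $q$ and all $0<j<q$.
\end{Pro}

\begin{proof}
Since $Q_\Gamma m=0$, there is a homomorphism $\phi\colon H_1(Y;\Z)\to\Z$ with $\phi(\mu_v)=m_v$.
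Let $q$ be a prime larger than every $m_v$, and let $\chi=\exp(2\pi\sqrt{-1}\,j\phi/q)$.
We apply Theorem \ref{CF} to the surgery link of $\Gamma$, with $n_v/q=\{m_vj/q\}$. This link bounds a
C-complex made of discs, with one clasp for each edge. The complex is contractible, so $\sigma_L=0$.
The tree has $|V|-1$ edges and $\sign Q_\Gamma=-(|V|-1)$, so the next two terms cancel. Thus
\begin{equation}\label{sigmaS}
\sigma(Y,\chi)=-2S_\Gamma(j/q).
\end{equation}

Let $W$ be either of the two fillings. The map $H^1(W;\Q)\to H^1(Y;\Q)$ is onto, so some
$\psi\colon H_1(W;\Z)\to\Z$ restricts to $c\phi$ with $c$ a nonzero integer. Using $\psi$, form the
cellular chain complex of $W$ with coefficients in $\C[z^{\pm1}]$. At $z=1$ it computes $H_*(W;\C)$.
A minor of a boundary matrix which is nonzero at $z=1$ has finitely many zeros. So, for all but finitely
many $\zeta\in\C^*$, the boundary maps have at least the same ranks at $z=\zeta$ as at $z=1$, and
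\[
\dim H_2(W;\C_{\zeta^\psi})\le b_2(W).
\]
If $q$ is large, then $q\nmid c$ and this inequality holds for every primitive $q$-th root of unity
$\zeta$. For one of these roots $\tilde\chi=\zeta^\psi$ extends $\chi$, and then
$|\sign^{\tilde\chi}W|\le b_2(W)$. The positive filling now gives $\sigma(Y,\chi)\le0$ and the negative
one gives $\sigma(Y,\chi)\geq0$. We conclude by \eqref{sigmaS}.
\end{proof}

\begin{re}
Proposition \ref{donaldson} alone does not suffice. Consider the star with centre of weight $-1$ and
legs $(-2)$, $(-3)$, $(-6)$, whose multiplicities are $6,3,2,1$. Its centre is not paired, but
$A_\Gamma$ is the Gram matrix of the Euclidean vectors $(1,0,0)$, $(-1,1,0)$, $(-1,-1,1)$,
$(-1,-1,-2)$. Here $S_\Gamma(t)=1$ for $1/6<t<1/5$.
\end{re}

\section{Constructing $\Q H$-cobordisms}\label{constructing}

A \emph{$\Q H$-cobordism} is a smooth oriented cobordism such that the inclusion of each end is an
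isomorphism on rational homology. We only need the following construction.

\begin{Pro}[Aceto {\cite[Proposition 4.6]{A}}]\label{aceto}
Let $\Delta$ be a plumbing tree with a vertex $v$ such that $\partial P\Delta=S^1\times S^2$ and
$\partial P(\Delta\setminus\{v\})$ is a rational homology sphere. If $\Gamma$ is obtained by joining
$\Delta$, at $v$, to any vertex of a plumbing tree $\Gamma'$, then $\partial P\Gamma$ is
$\Q H$-cobordant to $\partial P\Gamma'$.
\end{Pro}

A null chain represents a manifold of Heegaard genus one with $b_1=1$, that is, $S^1\times S^2$.
By Lemma \ref{zariski} it satisfies the hypotheses of Proposition \ref{aceto} at every vertex.
A single vertex of weight $0$ also represents $S^1\times S^2$, so induction gives the following.

\begin{co}\label{sufficient}
If $\Gamma$ is a join of null chains, then $\partial P\Gamma$ bounds a $\QH$.
\end{co}

There is a parallel construction for links. Plumb unknotted bands according to $\Gamma$, giving the band
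of $v$ a total of $w(v)$ half twists. The boundary is an \emph{arborescent link associated with
$\Gamma$}, and its branched double cover is $\partial P\Gamma$. The links arising from different
choices are related by mutation; see \cite{BS}.

\begin{Pro}\label{ribbon}
If $\Gamma$ is a join of null chains, then some arborescent link associated with $\Gamma$ bounds a
ribbon surface of Euler characteristic $2$.
\end{Pro}

\begin{proof}
A vertex of weight $0$ gives the two-component unlink. So does a null chain, because its link is a
2-bridge link with determinant zero. Let $\Gamma$ be the join of $\Gamma'$ with a null chain $P$, and
let $L'$ be a link associated with $\Gamma'$ which bounds a surface as in the statement.
Cut across the bands of the two vertices being identified. This presents $L'$ and the link of $P$ as
numerator closures $N(T')$ and $N(T)$ of tangles. Splicing the two cut bands gives the link
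$N(T'+T)$, which is associated with $\Gamma$. One band move, between the upper closing arc and the
upper arc connecting $T'$ to $T$, turns it into $N(T')\# N(T)$. This is the split union of $L'$ with an
unknot. The new surface has one more disc and one more band than the old one.
\end{proof}

\section{Main results}\label{results}

The following combinatorial statement is proved in Section \ref{conclusion}.

\begin{te}\label{technical}
Let $\Gamma$ be a plumbing forest with multiplicities $m$. Suppose that
\begin{itemize}
\item[(a)] $A_\Gamma=\sum_{k=1}^nf_kf_k^T$ for some $f_1,\dots,f_n\in\Z^V$;
\item[(b)] $S_\Gamma$ vanishes on a dense subset of $(0,1)$.
\end{itemize}
Then every vertex of $\Gamma$ is paired.
\end{te}

It yields our main theorem, which contains Theorem \ref{intromain}.

\begin{te}\label{main}
For a semidefinite plumbing tree $\Gamma$ the following conditions are equivalent:
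\begin{enumerate}
\item $\partial P\Gamma$ bounds a $\QH$;
\item $\partial P\Gamma$ has both a positive and a negative filling;
\item every vertex of $\Gamma$ is paired;
\item $\Gamma$ is a join of null chains.
\end{enumerate}
\end{te}

\begin{proof}
We saw in Section \ref{obstructions} that 1 implies 2. If 2 holds, Propositions \ref{donaldson} and
\ref{signature} give the hypotheses of Theorem \ref{technical}, and 3 follows. Lemma \ref{paths} shows
that 3 implies 4, and Corollary \ref{sufficient} that 4 implies 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{links}]
Since $b_1(\partial P\Gamma)=1$, the double cover of $D^4$ branched along two slice discs is a $\QH$
\cite[Proposition 3.1]{A}. By Theorem \ref{main} and Proposition \ref{ribbon}, some link $L$ associated
with $\Gamma$ bounds a ribbon surface of Euler characteristic $2$. Every link associated with $\Gamma$
has $1+\dim H_1(\partial P\Gamma;\Z/2)$ components, so $L$ has two. A ribbon surface has no closed
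components, so this one consists of two discs.
\end{proof}

\subsection{Building blocks}

A \emph{fork} is a vertex with two complementary legs, attached to the rest of the graph at that vertex.
Its weight is the weight of that vertex. The building blocks of \cite[Definition 4.11]{A} consist of a
root of weight $-1$ to which one attaches
\begin{itemize}
\item[(i)] two complementary legs; or
\item[(ii)] one fork of weight $-2$; or
\item[(iii)] one fork of weight $-n-1$ and one leg $(-2,\dots,-2)$ of length $n-1$, where $n\geq2$; or
\item[(iv)] two forks of weight $-3$.
\end{itemize}
A linear graph with weights at most $-2$ is negative definite. Hence the next statement contains the
classification in \cite[Theorem 5.1]{A}, with the inequality assumed there removed.

\begin{co}\label{lcone}
Let $\Gamma$ be a tree in normal form with a branch vertex. Suppose that $\Gamma\setminus\{v\}$ is a
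union of negative definite linear graphs for some vertex $v$. Then $\partial P\Gamma$ bounds a $\QH$ if
and only if $\Gamma$ is obtained by joining building blocks at their roots.
\end{co}

\begin{proof}
A building block is a join of null chains, and so is any graph obtained by joining blocks. This gives
one implication. Conversely, suppose that $\partial P\Gamma$ bounds. Then $Q_\Gamma$ is degenerate and
is negative definite on a hyperplane, so $\Gamma$ is semidefinite. By Theorem \ref{main} all its
vertices are paired.

A component of $\Gamma\setminus\{v\}$ is either a leg at $v$ or consists of a trivalent vertex $u\sim v$
and two legs at $u$. In the second case, \eqref{legratio} shows that $m_u$ divides the multiplicity of
neither neighbour on a leg. Three vertices cannot be divided into pairs, so $m_u\mid m_v$ and the two
legs are complementary. The component is therefore a fork, of weight $-n-1$ where $n=m_v/m_u$.

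Now consider the ratios $m_u/m_v$ for $u\sim v$. A leg contributes its fraction, and a fork of weight
$-n-1$ contributes $1/n$. Forks with $n=1$ give blocks of type (ii). All other ratios lie in $(0,1)$,
and since $v$ is paired they fall into pairs with sum $1$. Two legs give type (i). A fork and a leg give
type (iii), because $(n-1)/n$ is the fraction of the string of $n-1$ entries $-2$. Two forks must both
have $n=2$ and give type (iv). Finally $-w(v)=\sum_{u\sim v}m_u/m_v$ is the number of blocks.
\end{proof}

\subsection{Graphs with two branch vertices}

Here no assumption on the signature is needed.

\begin{co}\label{twonodes}
Let $\Gamma$ be a tree in normal form with exactly two branch vertices. Then $\partial P\Gamma$ bounds a
$\QH$ if and only if $\det Q_\Gamma=0$ and, at each branch vertex, the legs can be divided into
complementary pairs with at most one leg left over.
\end{co}

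\begin{proof}
We may assume that $\det Q_\Gamma=0$. Let $u_1,u_2$ be the branch vertices. Let $e_i$ be the sum of
$w(u_i)$ and of the fractions of the chains adjacent to $u_i$, each read starting from $u_i$. The chains
span a negative definite subspace. On its orthogonal complement $Q_\Gamma$ has matrix
\[
\begin{pmatrix}e_1&1/p\\1/p&e_2\end{pmatrix},
\]
where $p$ is the absolute value of the determinant of the chain between $u_1$ and $u_2$, and $p=1$ if
$u_1\sim u_2$. Thus $e_1e_2=1/p^2$, and $\Gamma$ is semidefinite if $e_1<0$. Passing to $\Gamma^*$
replaces each fraction $\rho$ by $1-\rho$ and $w(u_i)$ by $-w(u_i)-c(u_i)$, so it changes the sign of
$e_i$. It affects neither condition in the statement. We may therefore assume that $\Gamma$ is
semidefinite.

Exactly one neighbour of $u_i$ does not lie on a leg. By \eqref{legratio}, if $u_i$ is paired then its
legs are as stated. Conversely, suppose that the legs are as stated. The ratios $m_u/m_{u_i}$ over
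$u\sim u_i$ have an integer sum. So the remaining neighbour either forms a pair with the first vertex of
the leftover leg or, if there is no such leg, has multiplicity divisible by $m_{u_i}$. Hence $u_i$ is
paired, and Theorem \ref{main} applies.
\end{proof}

\subsection{Indefinite graphs}\label{indefinite}

With three branch vertices the criterion can fail.

\begin{ex}
Let $\Gamma$ have three branch vertices $u\sim v\sim u'$, all of weight $-1$, with legs
\[
(-2),\ (-3)\ \text{ at }u;\qquad (-2),\ (-2)\ \text{ at }v;\qquad (-2),\ (-2,-2)\ \text{ at }u'.
\]
It is the join at $v$ of the null chain $(-2,-1,-2)$ with a tree in which $v$ is bivalent of weight $0$.
Absorbing this vertex gives a star with centre of weight $-2$ and legs of fractions
$\frac12,\frac12,\frac13,\frac23$, which is a join of two null chains. By Corollary \ref{sufficient} and
Proposition \ref{aceto}, $\partial P\Gamma$ bounds a $\QH$. However, the kernel of $Q_\Gamma$ is spanned
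by a vector with $(m_u,m_v,m_{u'})=(12,2,-12)$. The neighbours of $u$ have entries $6,4,2$, so $u$ is
not paired.

Question 5.3 of \cite{A} asks whether the bounding graphs in normal form that become linear on deleting
one vertex all arise by joining, at their roots, building blocks and certain duals of them. In such a
join, deleting the root leaves linear graphs, and the two legs at any other branch vertex are
complementary. In our example the root would have to be $v$, and the legs at $u$ are not complementary.
So the answer is negative.
\end{ex}

\begin{re}
For arbitrary trees, Question \ref{question} contains the problem of deciding which plumbed rational
homology spheres $\partial P\Delta$ bound rational homology balls. Attach a new vertex to $\Delta$, and
attach to it two leaves of weight $0$. By Neumann's splitting move \cite{N} the resulting tree represents
$\partial P\Delta\,\#\,S^1\times S^2$. This manifold bounds a $\QH$ exactly when $\partial P\Delta$
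bounds a rational homology ball: attach a 2-handle along the circle factor in one direction, and a
1-handle in the other.
\end{re}

\section{Vertices of maximal multiplicity}\label{maximal}

Under hypothesis (a) of Theorem \ref{technical}, each $f=f_k$ satisfies
\begin{equation}\label{short}
(f\cdot x)^2\le x^TA_\Gamma x\qquad\text{for all }x\in\R^V.
\end{equation}
We determine the integral solutions of \eqref{short} which do not vanish at a given vertex of maximal
multiplicity. We start with an elementary inequality.

\begin{lem}\label{elementary}
If $y\in\R$ and $n\in\Z$, then $y^2+|y-n|\geq|y|$. Equality implies $y=n\in\{0,\pm1\}$.
\end{lem}

\begin{proof}
This is clear if $n=0$. Otherwise $|y-n|\geq1-|y|$, so $y^2+|y-n|-|y|\geq(|y|-1)^2$. Equality forces
$|y|=1$, and then $|y-n|=0$.
\end{proof}

\begin{lem}\label{key}
Let $\Gamma$ be a plumbing forest with multiplicities $m$, and let $v$ be a vertex whose multiplicity
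$M$ is maximal in its component. Suppose that $f\in\Z^V$ satisfies \eqref{short} and $f(v)\neq0$.
Then there is a set $C$ of neighbours of $v$ such that
\[
\pm f=\sum_{u\in C}\delta_u-\delta_v\qquad\text{and}\qquad\sum_{u\in C}m_u=M.
\]
\end{lem}

\begin{proof}
We may assume that $f(v)<0$. Let $T$ be the component of $v$, rooted at $v$, and write $\bar u$ for the
parent of a vertex $u\neq v$ of $T$. For $u\in T$ put
\[
\Phi_u=\sum_y m_yf(y),\qquad R_u=\sum_{c\text{ child of }u}|\Phi_c|,
\]
where $y$ runs over $u$ and all its descendants. Then
\begin{equation}\label{flow}
\Phi_u=m_uf(u)+\sum_{c\text{ child of }u}\Phi_c .
\end{equation}
Applying \eqref{short} to the vector which equals $m$ on $T$ and $0$ elsewhere, we get $\Phi_v=0$.
Below, sums over $u\neq v$ are taken in $T$.

\emph{First step: an upper bound.} Choose real numbers $\xi_u$, for $u\in T$, with $\xi_v=0$ and
$\xi_u-\xi_{\bar u}=\Phi_u/(m_um_{\bar u})$. Let $x_u=m_u\xi_u$ on $T$ and $x=0$ elsewhere. Writing each
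$\xi_y$ as the sum of the differences along the path from $v$ to $y$, we find
\[
f\cdot x=\sum_{u\neq v}\Phi_u(\xi_u-\xi_{\bar u})=\sum_{u\neq v}\frac{\Phi_u^2}{m_um_{\bar u}}=:E .
\]
By \eqref{squares} we also have $x^TA_\Gamma x=E$. So \eqref{short} gives $E^2\le E$, that is, $E\le1$.

\emph{Second step: a lower bound.} By \eqref{flow} we have $R_u\geq|\Phi_u-m_uf(u)|$.
Lemma \ref{elementary}, with $y=\Phi_u/m_u$ and $n=f(u)$, then gives
\begin{equation}\label{local}
\frac{\Phi_u^2}{m_u}\geq|\Phi_u|-R_u\qquad\text{for }u\neq v .
\end{equation}
When we add up these inequalities, the right-hand sides telescope to $R_v$. Moreover $R_v\geq M|f(v)|$,
by \eqref{flow} and $\Phi_v=0$. Since $m_{\bar u}\le M$ for every $u$, we obtain
\begin{equation}\label{chain}
M\ \geq\ ME\ \geq\ \sum_{u\neq v}\frac{\Phi_u^2}{m_u}\ \geq\ R_v\ \geq\ M|f(v)|\ \geq\ M .
\end{equation}

\emph{Third step: equality.} All the inequalities in \eqref{chain} are equalities, and hence so are all
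those in \eqref{local}. Thus $E=1$, $f(v)=-1$ and $R_v=M$. For $u\neq v$, the equality case of
Lemma \ref{elementary} gives $f(u)\in\{0,\pm1\}$ and $\Phi_u=m_uf(u)$. Equality in \eqref{local} now
says that $R_u=0$. So $\Phi_c=0$, and therefore $f(c)=0$, for every $c\in T$ at distance at least two
from $v$. For the neighbours of $v$, \eqref{flow} gives
\[
\sum_{u\sim v}m_uf(u)=M=R_v=\sum_{u\sim v}m_u|f(u)| .
\]
Hence $f(u)\in\{0,1\}$, and $C=\{u\sim v: f(u)=1\}$ has total multiplicity $M$.

It remains to consider a vertex $y\notin T$. Applying \eqref{short} to $x+s\delta_y$ gives
$(1+sf(y))^2\le1-s^2w(y)$ for all $s\in\R$. Comparing the terms of first order in $s$ shows that $f(y)=0$.
\end{proof}

\section{Conclusion of the proof}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{technical}]
We use induction on the number of edges, keeping $V$ and $m$ fixed. If there are no edges there is
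nothing to prove. Otherwise let $M$ be the largest multiplicity of a non-isolated vertex, and let $V_M$
be the set of non-isolated vertices of multiplicity $M$.

Let $v\in V_M$. By Lemma \ref{key}, each $f_k$ with $f_k(v)\neq0$ has the form
$\pm(\sum_{u\in C}\delta_u-\delta_v)$, where $C$ is a nonempty set of neighbours of $v$ with total
multiplicity $M$. We call these sets the \emph{classes} at $v$. Comparing the $(v,v)$ entries in (a)
shows that there are exactly $-w(v)$ such indices $k$. Comparing the $(u,v)$ entries shows that each
neighbour $u$ lies in the class of exactly one of them. So the neighbours of $v$ are partitioned into
$-w(v)$ classes.

\medskip
\emph{First case: some $v\in V_M$ has a class $C$ with $|C|\le2$.}
Let $f=\sum_{u\in C}\delta_u-\delta_v$. Then $A_\Gamma-ff^T=A_{\Gamma'}$, where $\Gamma'$ is obtained
by raising the weights of $v$ and of the vertices in $C$ by one, and by changing the edges as follows:
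\begin{itemize}
\item if $C=\{u\}$, the edge $uv$ is deleted;
\item if $C=\{u,u'\}$, the edges $uv$ and $vu'$ are replaced by an edge $uu'$.
\end{itemize}
In both cases $\Gamma'$ is a forest with one edge fewer. Since $f\cdot m=0$, the vector $m$ is a system
of multiplicities on $\Gamma'$. Condition (a) holds for $\Gamma'$, with the remaining vectors $f_k$.
To check (b), put $g=f\cdot a(t)$. By \eqref{defS},
\[
S_\Gamma(t)-S_{\Gamma'}(t)=g\,(|C|-1-g).
\]
If $C=\{u\}$, then $m_u=M$ and $g=0$. If $C=\{u,u'\}$, then
\[
g=\{m_ut\}+\{m_{u'}t\}-\{(m_u+m_{u'})t\}\in\{0,1\}.
\]
In both cases $S_{\Gamma'}=S_\Gamma$. By induction, every vertex of $\Gamma'$ is paired.

We now return to $\Gamma$. If $C=\{u\}$, the vertices $u$ and $v$ each regain a neighbour of their own
multiplicity, so they remain paired. If $C=\{u,u'\}$, then $v$ regains two neighbours, which form a new
pair. At $u$, the neighbour $u'$ is replaced by $v$, and $m_v=m_u+m_{u'}\equiv m_{u'}\pmod{m_u}$.
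So $u$ remains paired, and likewise $u'$. No other vertex is affected.

\medskip
\emph{Second case: every class at every $v\in V_M$ has at least three elements.}
We show that this cannot happen. Here $M\geq3$, and each $v\in V_M$ has valency
$\deg v\geq-3w(v)>0$. No two vertices of $V_M$ are adjacent, since a neighbour of multiplicity $M$ would
form a class by itself.

Take any $t$ with $1/M<t<1/(M-1)$, and let $z=\sum_{v\in V_M}\delta_v$. At a non-isolated vertex $v$,
the integer $\lfloor m_vt\rfloor$ equals $1$ if $v\in V_M$ and $0$ otherwise. So $a(t)$ agrees with
$tm-z$ at all non-isolated vertices. The rows and columns of $A_\Gamma$ at isolated vertices are zero,
and $A_\Gamma m=0$. Therefore
\[
S_\Gamma(t)=-z^TA_\Gamma(\one+z)=\sum_{v\in V_M}\big(\deg v+2w(v)\big)\ \geq\ -\sum_{v\in V_M}w(v)\ >\ 0 .
\]
This holds on an open subinterval of $(0,1)$, which contradicts (b).
\end{proof}

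\end{document}
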